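\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[shortlabels]{enumitem}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\newtheorem{alphathm}{Theorem}
\renewcommand{\thealphathm}{\Alph{alphathm}}
\newtheorem{alphacor}[alphathm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{claim}{Claim}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\hyp}{\mathbb{H}}
\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\SOtwon}{\mathrm{SO}_0(2,n+1)}
\newcommand{\scal}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{Simple length spectra of maximal and Anosov representations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a maximal representation of a closed surface group of genus at least three into $\SOtwon$ is determined, up to a compact factor and a sign, by the lengths of finitely many non-separating simple closed curves. This establishes a rigidity property suggested by Mazzoli and Viaggi. The bound on the genus is sharp.

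We also prove that simple length rigidity fails for Anosov representations in general. For every closed hyperbolic surface $X$ and every $k$, we construct an analytic path of irreducible projective Anosov representations, convex cocompact in some $\hyp^{p,q}$, with pairwise distinct length spectra. All these spectra agree with a fixed multiple of the spectrum of $X$ on the curves with at most $k$ self-intersections.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $\Sigma$ be a closed oriented surface of genus $g\ge2$ with fundamental group $\Gamma$. A hyperbolic structure on $\Sigma$ is determined by the lengths of finitely many simple closed curves, and much of Teichm\"uller theory rests on this fact. For a linear representation $\rho$ of $\Gamma$, the role of the hyperbolic length is played by the logarithm $L_\rho(\gamma)$ of the spectral radius of $\rho(\gamma)$. By work of Bridgeman, Canary, Labourie, and Sambarino \cite{BCLS15}, the whole function $L_\rho$ determines an irreducible projective Anosov representation up to projective conjugacy. Simple curves form a very thin subset of $\Gamma$, and it is much less clear what their lengths remember.

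Simple length rigidity was proved for Kleinian surface groups by Bridgeman and Canary \cite{BC17}, and for Hitchin representations in genus at least three by Bridgeman, Canary, and Labourie \cite{BCL20}. Wang \cite{Wan26} recently obtained the analogue of the latter result for Hilbert lengths. For a maximal representation $\rho:\Gamma\to\SOtwon$, Mazzoli and Viaggi \cite{MV22} used pleated surfaces in $\hyp^{2,n}$ to show that simple lengths determine the set of hyperbolic surfaces dominated by $\rho$. They suggested on this basis that simple lengths might determine $\rho$.

In this article we decide the question for $\SOtwon$-maximal representations and for the class of all projective Anosov representations. The answers are opposite:
\begin{enumerate}[(a)]
\item Maximal representations into $\SOtwon$, which act convex cocompactly on $\hyp^{2,n}$, are rigid for all $n$ and all $g\ge3$ (Theorem \ref{rigidity}).
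\item Convex cocompact actions on $\hyp^{p,q}$ need not be rigid, even locally, and even if curves with a bounded number of self-intersections are allowed (Theorem \ref{flexibility}).
\end{enumerate}

\subsection{Rigidity of maximal representations}
The limit curve of a maximal representation $\rho$ spans a non-degenerate subspace $V_\rho\subset\R^{2,n+1}$ with negative definite orthogonal complement. Lengths see neither the action on this complement nor a character $\Gamma\to\{\pm1\}$. We call \emph{reduced representation} of $\rho$ the action on $V_\rho$, multiplied by the character that makes all leading eigenvalues positive.

\begin{alphathm}\label{rigidity}
Let $g\ge3$, and let $\rho_i:\Gamma\to\mathrm{SO}_0(2,n_i+1)$, $i=1,2$, be maximal representations. If $L_{\rho_1}(\gamma)=L_{\rho_2}(\gamma)$ for every non-separating simple closed curve $\gamma$, then the reduced representations are conjugate by an isometry $V_{\rho_1}\to V_{\rho_2}$. In particular, if $\rho_1,\rho_2$ are irreducible, then $n_1=n_2$ and they are conjugate in $\mathrm{PO}(2,n_1+1)$.
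\end{alphathm}

\begin{alphacor}\label{finite}
Given $g\ge3$ and $n_1,n_2$, it suffices in Theorem \ref{rigidity} to compare lengths on a fixed finite set of non-separating simple closed curves.
\end{alphacor}

The theorem is false in genus two, because of the hyperelliptic involution (Remark \ref{rmk:genus two}).

The arguments of \cite{BCL20} and \cite{Wan26} use that Hitchin representations have simple eigenvalues and eigenbases in general position. Neither property holds here. All but four eigenvalues of $\rho(\gamma)$ lie on the unit circle, they can have large multiplicity, and the limit set of a subsurface can span a proper subspace of $V_\rho$.

Our main step restores a weak form of general position. As in \cite{Wan26}, a pair with equal simple lengths can be deformed by simultaneous twist flows. We prove that, for a generic pair with equal simple lengths, suitable limit points are \emph{cyclic vectors} in $V_\rho$ for the holonomy of a simple curve $b$ (Theorem \ref{thm:cyclic}). The difficulty is to exclude an eigenvalue of $b$ that is seen from one side of $b$ only. We twist along geodesics that cross $b$ more and more often, and so carry the vanishing on one side around a handle. Finite dimensionality then forces vanishing on the other side.

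\subsection{Isospectral deformations of Anosov representations}
Danciger, Gu\'eritaud, and Kassel \cite{DGK18} introduced convex cocompactness in all the pseudo-Riemannian spaces $\hyp^{p,q}$. In this generality we have:

\begin{alphathm}\label{flexibility}
Let $X$ be a hyperbolic structure on $\Sigma$, where $g\ge2$, and let $k\ge0$. There exist integers $m,p,q$ and a real analytic path of irreducible representations $\rho_t:\Gamma\to\mathrm O(p,q+1)$, $t\in(0,1)$, such that:
\begin{enumerate}
\item Each $\rho_t$ is projective Anosov and $\hyp^{p,q}$-convex cocompact.
\item $L_{\rho_t}(\gamma)=mL_X(\gamma)$ for every $t$ and every closed curve $\gamma$ with at most $k$ self-intersections.
\item For some $\gamma_0\in\Gamma$, the function $t\mapsto L_{\rho_t}(\gamma_0)$ is injective.
\end{enumerate}
\end{alphathm}

The function $mL_X$ is the length spectrum of a Hitchin representation of dimension $2m+1$. So simple lengths do not characterize Hitchin representations among irreducible projective Anosov representations of arbitrary dimension.

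Other failures of simple curves to detect a representation are known. March\'e and Wolff \cite{MW16} found non-conjugate indiscrete representations in genus two with equal simple lengths. Koberda and Santharoubane \cite{KS16} found representations with infinite image in which all simple curves have finite order. To our knowledge, Theorem \ref{flexibility} gives the first counterexamples to simple length rigidity for irreducible projective Anosov representations in genus at least three. The dimensions are large and we do not estimate them.

The construction takes the twisted cohomology of $\Sigma$ minus a point and lets the point move. It is a closed surface version of the Long--Moody construction \cite{Lon94} and of Katz's middle convolution \cite{Kat96} (see \cite{HN23} for their relation). The coefficients involve Heisenberg-type quotients of surface braid groups, as in \cite{BGG08} and \cite{BlPS21}. What we add is that the result is Anosov when the monodromy around the point is close to $1$, and that this monodromy changes lengths only on non-simple curves.

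\subsection*{Outline}
Section \ref{sec:prelim} contains background and the configurations of curves that we use. Section \ref{sec:generic} introduces generic isospectral pairs, and Section \ref{sec:cyclic} produces cyclic vectors for them. Theorem \ref{rigidity} and Corollary \ref{finite} are deduced in Section \ref{sec:rigidity}. Section \ref{sec:flex}, which is independent of the others, proves Theorem \ref{flexibility}.

\section{Preliminaries}\label{sec:prelim}

We recall the spectral properties of maximal representations and the twist deformations, and then define lassos. Until Section \ref{sec:flex} we assume $g\ge3$, except in Remark \ref{rmk:genus two}. We denote by $\mc S\subset\Gamma$ the set of elements freely homotopic to a non-separating simple closed curve, and use the same letter for an element and its curve.

\subsection{Maximal representations}
The form $\scal\bullet\bullet$ on $\R^{2,n+1}$ has two positive directions. We extend it bilinearly to the complexification.

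\begin{thm}[\cite{BILW05}, \cite{BIW10}; see also \cite{CTT19}, \cite{MV22}]
Maximal representations form a union of connected components of $\mathrm{Hom}(\Gamma,\SOtwon)$. If $\rho$ is maximal, there is a continuous map $\xi$ from $\partial\Gamma$ to the non-zero isotropic vectors, whose projectivization is $\rho$-equivariant, with $\scal{\xi(x)}{\xi(y)}<0$ for $x\ne y$. For $\gamma\neq1$, the matrix $\rho(\gamma)$ has a unique eigenvalue of maximal modulus. It is simple, with eigenvector $\xi(\gamma^+)$.
\end{thm}

There is a character $\epsilon:\Gamma\to\{\pm1\}$, locally constant in $\rho$, such that $\epsilon(\gamma)\rho(\gamma)\xi(x)$ is a positive multiple of $\xi(\gamma x)$. We write simply $\gamma$ for the matrix $\epsilon(\gamma)\rho(\gamma)$, and $L$ for $L_\rho$. The reduced representation is this action on the span $V_\rho$ of $\xi(\partial\Gamma)$.

The space $W_\gamma=\{\xi(\gamma^+),\xi(\gamma^-)\}^\perp$ has signature $(1,n)$. For $x\ne\gamma^\pm$, the component of $\xi(x)$ in $W_\gamma^\perp$ is a negative vector, so its component in $W_\gamma$ is positive. Hence
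\begin{equation}\label{eq:positivity}
\scal{\xi(x)}{v}\ne0\quad\text{for every non-zero isotropic }v\in W_\gamma .
\end{equation}
Moreover $\gamma$ preserves each cone of positive vectors of $W_\gamma$, so it acts there as an isometry of real hyperbolic space. There are three possibilities:
\begin{itemize}
\item It is semisimple with unimodular eigenvalues.
\item It is \emph{parabolic}. The eigenvalues are unimodular, and there is one non-trivial Jordan block, of size three and eigenvalue $1$.
\item It is semisimple with two simple eigenvalues $e^{\pm\kappa(\gamma)L(\gamma)}$, where $0<\kappa(\gamma)<1$, and the other eigenvalues are unimodular.
\end{itemize}
We set $\kappa(\gamma)=0$ in the first two cases. By \eqref{eq:positivity}, for $x\ne\gamma^\pm$ the vector $\xi(x)$ has a non-zero component along every eigenline of $\gamma$ with non-unimodular eigenvalue.

Let $U(\gamma)$ be the sum of the eigenlines with eigenvalue greater than $1$. Let $J_\gamma$ be the logarithm of the hyperbolic part of $\gamma$, divided by $L(\gamma)$. Its eigenvalues are $\pm1,\pm\kappa(\gamma)$, and possibly $0$.

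\subsection{Twist deformations}
Let $\alpha\in\mc S$, and let $\tau$ lie in the identity component of the centralizer of $\rho(\alpha)$. Attach $\rho(\gamma)\tau^{\pm1}\rho(\gamma)^{-1}$ to the oriented lift of the curve corresponding to $\gamma\alpha^{\pm1}\gamma^{-1}$, and fix a base point $o\in\widetilde\Sigma$ off the lifts. The \emph{twist of $\rho$ along $\alpha$ by $\tau$} (see \cite{Gol86}) is
\[
\rho_\tau(\gamma)=\tau_1\cdots\tau_k\,\rho(\gamma).
\]
Here the $\tau_j$ are attached to the lifts successively met by a path from $o$ to $\gamma o$, oriented so as to cross it from right to left.

The representation $\rho_\tau$ is maximal, and moving $o$ conjugates it. If $\gamma$ is disjoint from $\alpha$, then $\rho_\tau(\gamma)$ is the conjugate of $\rho(\gamma)$ by the analogous product along a path from $o$ to the axis of $\gamma$. For $\tau=\rho(\alpha)^m$ we get the composition of $\rho$ with a power of a Dehn twist.

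\subsection{Lassos}

\begin{dfn}[Lasso]
Let $b\in\mc S$. Take a simple closed curve disjoint from $b$, whose union with $b$ is non-separating, and an embedded arc from $b$ to this curve whose interior avoids both. A lift of the arc that starts on the axis of $b$ ends on the axis of an element $\delta\in\mc S$, unique up to inversion. We call $\delta$ a left or right \emph{lasso at $b$}, according to the side on which the arc leaves $b$. We call $\delta^\pm\in\partial\Gamma$ its \emph{ends}.

Two lassos on opposite sides, and also their ends, are \emph{compatible} if they can be drawn disjointly with the union of the three curves non-separating. Two lassos on the same side are \emph{dual} if their curves cross once and they share an arc ending at the crossing.
\end{dfn}

\begin{lem}\label{lem:lassos}
Let $b\in\mc S$.
\begin{enumerate}
\item If $\delta,\eta$ are compatible, so are $b^n\delta b^{-n},\eta$. There is $h\in\Gamma$ with $h\eta^-\ne\delta^-$ such that $\alpha_m=\delta^mh\eta^{-m}$ and $b^n\alpha_m$ lie in $\mc S$ for all $m,n$. The curve $\alpha_m$ crosses each of $b,\delta,\eta$ once, and its axis crosses their axes.
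\item Two dual lassos have a common compatible lasso. Any two lassos on the same side are joined by a sequence of lassos in which consecutive terms are dual.
\item If $\delta$ is a lasso at $b$, then $b$ is a lasso at $\delta$. If $\eta$ is a lasso at $\delta$ compatible with $b$, then every $\delta^n\eta\delta^{-n}$ is a lasso at $b$, on the side of $\delta$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) The feet of the two arcs slide independently along $b$. This gives the first assertion, and lets us join the lifted arcs. As the three curves do not separate, the joined arc extends to a simple closed curve $h$ crossing $\eta,b,\delta$ once each, in this order. The elements $b^n\alpha_m$ are its images under Dehn twists along the three curves.

(2) Let $Y$ be $\Sigma$ cut along $b$. The complement in $Y$ of a neighborhood of two dual lassos and their boundary component is connected of genus $g-2\ge1$. This gives a common compatible lasso.

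Fix a point of $\partial Y$ at which all arcs start. The mapping class group of $Y$ acts transitively on the lassos of that side, up to inversion. Since $Y$ has genus at least two, this group is generated by Dehn twists along finitely many non-separating curves that pairwise meet at most once \cite[Corollary 4.16]{FM12}. An arc stopping where it first meets one of these curves defines a lasso $\delta_0$. Each generator either fixes $\delta_0$, or is the twist along a lasso that is dual both to $\delta_0$ and to its image. Induction on word length concludes.

(3) Reverse the arc. For the second assertion, join the two arcs at $\delta$ and twist along $\delta$.
\end{proof}

\section{Generic isospectral pairs}\label{sec:generic}

Fix $n_1,n_2$, and let $\mc I$ be the set of pairs $(\rho_1,\rho_2)$ of maximal representations with $L_{\rho_1}=L_{\rho_2}$ on $\mc S$. It is closed in the product of the representation varieties, hence a Baire space. We show that certain twists preserve $\mc I$. At a generic point of $\mc I$, several ranks therefore cannot increase under twisting.

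\subsection{Simultaneous twists}
The next lemma and its proof follow \cite[Proposition 4.4]{Wan26}.

\begin{lem}\label{lem:twist}
Let $(\rho_1,\rho_2)\in\mc I$ and $\alpha\in\mc S$. Twisting each $\rho_i$ along $\alpha$ by its own $\exp(tJ_\alpha)$ gives a pair in $\mc I$ for every $t\in\R$.
\end{lem}

\begin{proof}
Let $A$ be the identity component, for the usual topology, of the real Zariski closure of the group generated by $(\rho_1(\alpha),\rho_2(\alpha))$. It contains the real powers of the hyperbolic part of this element. As $L_{\rho_1}(\alpha)=L_{\rho_2}(\alpha)$, these are the pairs in the statement.

For $\gamma\in\mc S$, the difference of the spectral radii of $\gamma$ in the two twisted representations is an analytic semialgebraic function on $A$. It vanishes at the powers of $(\rho_1(\alpha),\rho_2(\alpha))$ lying in $A$, since Dehn twists preserve $\mc S$. Its zero set is semialgebraic and Zariski dense, so it has interior. Hence the function vanishes on $A$.
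\end{proof}

\subsection{Generic pairs}
For a matrix $b$ and a vector or subspace $F$, let $M(b,F)$ be the smallest $b$-invariant subspace containing $F$. For $b,\gamma\in\mc S$, $d\in\mathbb N$, and $r\in\mathbb Q$, each of the following conditions on $\rho_1$ or on $\rho_2$ defines a closed subset of $\mc I$:
\begin{itemize}
\item $\kappa(\gamma)=r$.
\item $b$ has at most $d$ distinct eigenvalues.
\item The minimal polynomial of $b$ has degree at most $d$.
\item $\dim M(b,\xi(\gamma^+))\le d$.
\item $\dim M(b,U(\gamma))\le d$.
\end{itemize}

\begin{dfn}[Generic Pair]
A pair in $\mc I$ is \emph{generic} if it lies on the boundary, relative to $\mc I$, of none of these countably many sets.
\end{dfn}

Generic pairs are dense in $\mc I$, and any of the above conditions that holds at a generic pair holds on a neighborhood. \emph{Until the end of Section \ref{sec:cyclic}, $\rho$ is a member of a generic pair.}

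\begin{lem}\label{lem:dichotomy}
One of the following holds:
\begin{itemize}
\item \emph{(Pure case)} For every $\gamma\in\mc S$, the number $\kappa(\gamma)$ is zero or irrational.
\item \emph{(Resonant case)} There is a rational $r\in(0,1)$ with $\kappa=r$ on $\mc S$. This remains true after twisting by $\exp(tJ_\alpha)$, for all $\alpha\in\mc S$ and $t\in\R$.
\end{itemize}
\end{lem}

\begin{proof}
Suppose that $\kappa(\gamma)=r>0$ is rational, and twist by $\exp(tJ_\alpha)$. Then $\kappa(\gamma)=r$ for small $t$, by Lemma \ref{lem:twist} and genericity. It follows for all $t$, since the two eigenvalues involved stay simple and hence analytic.

If $\alpha$ crosses $\gamma$ once, the twisted matrix is $\exp(tJ_\alpha)\gamma$ for suitable representatives. As $t\to+\infty$ its leading eigenvalue is comparable to $e^t$, so its trace on the second exterior power is comparable to $e^{(1+r)t}$. This trace is a combination of exponentials $e^{wt}$, where $w$ is a weight of $J_\alpha$ on the exterior power. The only weight that can exceed $1$ is $1+\kappa(\alpha)$, so $\kappa(\alpha)=r$. Any two non-separating curves are joined by a sequence in which consecutive curves cross once \cite[Lemma 4.5]{FM12}, and the lemma follows.
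\end{proof}

For $\gamma\in\mc S$ we now define an isotropic subspace $F(\gamma^+)$ and an operator $H_\gamma$:
\begin{itemize}
\item In the pure case, $F(\gamma^+)=\R\xi(\gamma^+)$, and $H_\gamma$ is $\pm1$ on $\xi(\gamma^\pm)$ and $0$ on $W_\gamma$. We put $r=0$.
\item In the resonant case, $F(\gamma^+)$ is the plane $U(\gamma)$, and $H_\gamma=J_\gamma$.
\end{itemize}

\begin{lem}\label{lem:persistence}
Let $\alpha,b,\gamma\in\mc S$ and $t\in\R$. Twisting along $\alpha$ by $\exp(tH_\alpha)$ increases neither the number of eigenvalues of $b$ nor the degree of its minimal polynomial. It does not increase $\dim M(b,F(\gamma^+))$, provided in the pure case that $\gamma$ is disjoint from $\alpha$.
\end{lem}

\begin{proof}
For $\exp(tJ_\alpha)$ the bounds hold for small $t$ by genericity, and for all $t$ by analyticity. This suffices unless $\kappa(\alpha)$ is irrational. In that case the Zariski closure of $\exp(\R J_\alpha)$ is a two-dimensional torus containing $\exp(\R H_\alpha)$. As $\gamma$ is disjoint from $\alpha$, all three bounds are polynomial conditions on the twisting element, so they hold on this torus.
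\end{proof}

\begin{rmk}\label{rmk:constant rank}
These bounds pass to limits, and we use the last one as follows. Let $(b_t,F_t)$ be a smooth family with $\dim M(b_t,F_t)\le\dim M(b_0,F_0)$. For small $t$ equality holds, so $M(b_t,F_t)$ varies smoothly. In particular, the spectrum of $b_t$ on this space varies continuously.
\end{rmk}

\subsection{Twisting along infinite geodesics}
From now on, the index $i$ in a basis of $F(x)$ takes the value $1$ in the pure case and the values $1,2$ in the resonant case. We put $r_1=1$ and $r_2=r$.

\begin{lem}\label{lem:limit}
Let $\delta,\eta\in\mc S$ and $h\in\Gamma$. Suppose that $x=\delta^+$ and $y=\eta^+$ are distinct, that $h\eta^-\ne\delta^-$, and that $\alpha_m=\delta^mh\eta^{-m}\in\mc S$ for all $m\geq0$. Then $F(x),F(y)$ have bases $(x_i),(y_i)$ with $x_1\in\R\xi(x)$, $y_1\in\R\xi(y)$, and $\scal{x_i}{y_j}=\delta_{ij}$. Moreover, $H_{\alpha_m}$ converges to the operator
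\[
H_{x,y}v=\sum_ir_i\big(\scal{v}{y_i}x_i-\scal{v}{x_i}y_i\big).
\]
\end{lem}

\begin{proof}
Put $\Lambda=L(\delta)+L(\eta)$. By proximality,
\begin{equation}\label{eq:limit}
e^{-m\Lambda}\alpha_m\longrightarrow c\,\xi(x)\scal{\xi(y)}{\bullet},
\end{equation}
where $c$ is a non-zero multiple of $\scal{\xi(\delta^-)}{h\xi(\eta^-)}\neq0$. The limit has non-zero trace, so the attracting and repelling lines of $\alpha_m$ converge to those of $\xi(x),\xi(y)$. This settles the pure case.

In the resonant case, let $\omega_x,\omega_y$ generate $\wedge^2F(x),\wedge^2F(y)$. Similarly,
\begin{equation}\label{eq:limit two}
e^{-m(1+r)\Lambda}\wedge^2\alpha_m\longrightarrow c'\,\omega_x\scal{\omega_y}{\bullet}.
\end{equation}
As $\kappa(\alpha_m)=r$, comparing spectral radii gives $|c'\scal{\omega_x}{\omega_y}|=|c\scal{\xi(x)}{\xi(y)}|^{1+r}\ne0$. So the pairing of $F(x)$ and $F(y)$ is non-degenerate, and the planes $U(\alpha_m^{\pm1})$ converge to them. These planes and the two lines determine $H_{\alpha_m}$.
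\end{proof}

\section{Cyclic vectors}\label{sec:cyclic}

The goal of this section is the following property of a member $\rho$ of a generic pair.

\begin{thm}\label{thm:cyclic}
If $b\in\mc S$ and $x$ is an end of a lasso at $b$, then $M(b,\xi(x))=V_\rho$.
\end{thm}

Fix $b$, and let $P_\mu$ be the spectral projection for an eigenvalue $\mu\in\C$ of $b$. We first show that the vanishing of $P_\mu\xi(x)$ depends only on the side of $x$, and that compatible ends have proportional projections. We then show that the two sides behave alike.

\subsection{Visible eigenvalues}

\begin{lem}\label{lem:visible}
On each side of $b$, either $P_\mu\xi(x)\ne0$ for all ends $x$, or $P_\mu F(x)=0$ for all ends $x$.
\end{lem}

In the first case we say that $\mu$ is \emph{visible} from that side. Non-unimodular eigenvalues are visible from both sides.

\begin{proof}
Let $\delta,\eta$ be dual lassos, and twist along $\eta$ by $\exp(tJ_\eta)$, with base point on the common arc. This fixes $b$ and, up to the sign of $t$, multiplies one of $\delta^{\pm1}$ on the left by $\exp(tJ_\eta)$. Given $\delta$, we can choose $\eta$ so that this element is $\delta$ itself.

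Suppose that it is $\delta$ and that $P_\mu\xi(\delta^+)=0$. Let $\xi_t$ be the leading eigenvector of $\exp(tJ_\eta)\delta$. By genericity and Remark \ref{rmk:constant rank}, $P_\mu\xi_t=0$ for small $t$, hence for all $t$. As $t\to\pm\infty$, a normalization of $\xi_t$ tends to $\xi(\eta^\pm)$. So $P_\mu\xi(\eta^\pm)=0$.

In the resonant case, note also that $P_\mu\exp(tJ_\eta)\delta\xi_t=0$. As $t\to+\infty$, the vector $\delta\xi_t$ tends to $\delta\xi(\eta^+)$, which has a non-zero component along the second eigenline of $\eta$. The term of order $e^t$ is already killed by $P_\mu$. Dividing by $e^{rt}$, we see that $P_\mu$ kills the second eigenline too. The case $t\to-\infty$ is the same, so $P_\mu F(\eta^\pm)=0$.

Thus, if $P_\mu\xi$ vanishes at one end of a lasso, it vanishes at both ends of some lasso. If it vanishes at both ends of a lasso, then $P_\mu F$ vanishes at both ends of every dual lasso. We conclude by Lemma \ref{lem:lassos}(2).
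\end{proof}

\subsection{Multiple eigenvalues}
Let $x,y$ be compatible ends, and consider the curves $\alpha_m$ of Lemma \ref{lem:lassos}(1). For a suitable base point and sign of $t$, twisting along $\alpha_m$ turns $b$ into $\exp(tH_{\alpha_m})b$. By Lemma \ref{lem:limit} this converges to
\begin{equation}\label{eq:bt}
b_t=\tau_tb,\qquad\tau_t=\exp(tH_{x,y}).
\end{equation}

\begin{pro}\label{pro:parallel}
The matrix $b$ is semisimple. For small $t$, so is $b_t$, and each eigenvalue of $b$ continues to a single eigenvalue of $b_t$. For every $\mu$, the vectors $P_\mu\xi(x)$ and $P_\mu\xi(y)$ are linearly dependent.
\end{pro}

\begin{proof}
By Lemma \ref{lem:persistence}, $b_t$ has no more eigenvalues than $b$. So for small $t$ each $\mu$ continues to an eigenvalue $\mu_t$ of the same multiplicity $m$.

We first show that $\mu_t=\mu$ if $m\ge2$. As $r$ is rational, the coefficients of the characteristic polynomial of $b_t$ are Laurent polynomials in a rational power of $e^t$. As $|t|\to\infty$, the trace of $b_t$ is comparable to $e^{|t|}$, while $\wedge^2b_t=O(e^{(1+r)|t|})$. An element of $\mathrm O(2,n+1)$ has at most two eigenvalues of modulus greater than $1$, counted with multiplicity, so for $|t|$ large these are simple. A repeated monic irreducible factor of the characteristic polynomial thus has bounded roots, hence constant coefficients.

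Suppose that $b$ is parabolic, with unipotent part $e^N$. The trace of $b_t$ on its generalized $1$-eigenspace is then constant. Differentiating gives
\[
0=\tr(P_1H_{x,y}b)=\scal{(b-b^{-1})P_1x_1}{y_1}=2\scal{Nx_1}{y_1}.
\]
The same holds for the compatible ends $bx,y$, so $\scal{N^2x_1}{y_1}=0$. But $N^2$ is a non-zero multiple of $v\scal v\bullet$, with $v\in W_b$ isotropic. This contradicts \eqref{eq:positivity}. So $b$ is semisimple, and the bound on minimal polynomials shows that $b_t$ is semisimple for small $t$. We denote by $S_\mu$ the inverse of $b-\mu$ on $\ker P_\mu$.

For the last assertion we may assume $m\ge2$. Let $Z=(F(x)\oplus F(y))\otimes\C$, let $Z_0=Z\cap\ker P_\mu$, and let $k=\dim Z/Z_0$. Fix a small $t\ne0$. If $b_tv=\mu v$, then
\[
(b-\mu)v=\mu u,\qquad\text{where } u=(\tau_t^{-1}-1)v,
\]
so $u\in Z_0$. The map $v\mapsto u$ has an $m$-dimensional source. Its kernel is $\ker(b-\mu)\cap Z^\perp$, of dimension $m-k$. Therefore $k\le\dim Z_0$. If $k\le1$ we are done. Otherwise $\dim Z=4$, $k=2$, and the map is onto $Z_0$.

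Fix then $u=\sum(p_ix_i+q_iy_i)\in Z_0$, and let $v$ be a preimage. We have $v=P_\mu v+\mu S_\mu u$ and $\scal{P_\mu v}{\bar u}=0$, so $\scal v{\bar u}$ does not depend on $t$. On the other hand, the $Z$-component of $v$ is $(\tau_t^{-1}-1)^{-1}u$, and so
\[
\scal v{\bar u}=\sum_i\Big(\frac{q_i\bar p_i-p_i\bar q_i}{e^{r_it}-1}-p_i\bar q_i\Big).
\]
Hence $q_i\bar p_i$ is real throughout $Z_0$. The projection of $Z_0$ to $\C x_i\oplus\C y_i$ is therefore at most a line, for $i=1,2$. As $\dim Z_0=2$, the space $Z_0$ is the sum of these two lines. In particular it contains a non-zero combination of $x_1$ and $y_1$.
\end{proof}

\subsection{The resonant case}
The next statement is obvious in the pure case, where $F(x)$ is a line.

\begin{pro}\label{pro:injective}
Suppose that $\mu$ is visible from the left but not from the right. Then $P_\mu$ is injective on $F(x)\otimes\C$ for every left end $x$.
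\end{pro}

\begin{proof}
Assume that $\rho$ is resonant, with $r=m_2/m_1$ in lowest terms. Let $x=\delta^+$, and let $y=\eta^+$ be a compatible end. Decompose $\xi(x)=\sum u_j$ and $\xi(y)=\sum v_j$ along the eigenspaces of $m_1H_b$, where $j\in\{0,\pm m_1,\pm m_2\}$. The form is negative definite on $\ker H_b$.

\begin{claim}
Either $r=1/2$, or $r=1/3$ and $\scal{u_0}{v_0}=0$.
\end{claim}

\begin{proof}[Proof of the claim]
Twist along $b$ by $\tau=s^{m_1H_b}$, where $s>0$. For a suitable base point and sign, this fixes $\eta$, conjugates $\delta$ by $\tau$, and turns $\alpha_m$ into $\tau\alpha_m$. The twisted representation is maximal, so the Laurent polynomial
\[
K(s)=-\scal{\tau\xi(x)}{\xi(y)}=-\sum_j\scal{u_j}{v_{-j}}s^j
\]
is positive for $s>0$. By Lemma \ref{lem:dichotomy}, \eqref{eq:limit}, and \eqref{eq:limit two}, $K^{m_1+m_2}$ is a constant multiple of $\scal{\tau\omega_x}{\omega_y}^{m_1}$. So the multiplicity of every non-zero root of $K$ is divisible by $m_1$, and
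\[
K(s)=(As+B+C/s)^{m_1},\qquad A,C>0,\quad B\in\R.
\]
If $B\ne0$, the coefficients of $s^{m_1-1}$ and $s^{m_1-2}$ are non-zero, which forces $m_1=2$. If $B=0$, all exponents $m_1,m_1-2,\dots,-m_1$ occur. As $m_1,m_2$ are coprime, this leaves only $r=1/2$ and $r=1/3$. In the latter case $K$ has no constant term.
\end{proof}

\begin{claim}
We have $r\ne1/2$.
\end{claim}

\begin{proof}[Proof of the claim]
Suppose $r=1/2$. Put $p=\scal{u_1}{u_{-1}}$ and $q=-\scal{u_2}{u_{-2}}>0$, and define $p',q'$ likewise from the $v_j$. Isotropy gives $-\scal{u_0}{u_0}=2(p-q)$ and $-\scal{v_0}{v_0}=2(p'-q')$. The eigenspaces with $j\neq0$ are lines, so the coefficients of $K=(As+B+C/s)^2$ give $qq'=A^2C^2$ and $pp'=4AB^2C$. By the Cauchy--Schwarz inequality,
\begin{align*}
B^2+2AC=-\scal{u_0}{v_0}&\le2\sqrt{(p-q)(p'-q')}\\
&\le2\big(\sqrt{pp'}-\sqrt{qq'}\big)=4|B|\sqrt{AC}-2AC.
\end{align*}
This says $(|B|-2\sqrt{AC})^2\le0$, so equality holds throughout. Then $u_0$ is a non-zero multiple of $v_0$, which contradicts the hypothesis on $\mu$.
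\end{proof}

So $r=1/3$. Applying the first claim to all the pairs $(b^nx,y)$, we get $\scal{P_\nu u_0}{\overline{P_\nu v_0}}=0$ for every unimodular $\nu$. By Proposition \ref{pro:parallel}, one of the two projections vanishes. Thus no unimodular eigenvalue is visible from both sides.

\begin{claim}
We have $F(x)\cap bF(x)=0$.
\end{claim}

\begin{proof}[Proof of the claim]
Let $\theta$ be a lasso at $\delta$ compatible with $b$. For one orientation of $\theta$, the element $b\theta$ is the band sum of the two curves, and lies in $\mc S$. So do its Dehn twists $\delta^{-m}b\delta^m\theta$. After division by $e^{2mL(\delta)}$, these converge to an operator of rank one. Its trace is a non-zero multiple of $\scal{\xi(x)}{b\xi(x)}\scal{\xi(\delta^-)}{\theta\xi(\delta^-)}\ne0$. As in Lemma \ref{lem:limit}, the corresponding limit on $\wedge^2$ is then non-zero. It has $\scal{\omega_x}{b\omega_x}$ as a factor, so the isotropic planes $F(x)$ and $bF(x)$ pair non-degenerately.
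\end{proof}

\begin{claim}
If $\nu$ is unimodular and visible from the right, then $S_\nu F(x)\perp F(x)$.
\end{claim}

\begin{proof}[Proof of the claim]
The statement is unchanged if $x$ is replaced by $b^nx$. The lines $F(y)\cap\xi(b^nx)^\perp$ are not all equal, because $M(b,\xi(x))^\perp$ is negative definite. Since $P_\nu y_1\ne0$, we may therefore assume that also $P_\nu y_2\ne0$. Choose a $\nu$-eigenvector $w$ of $b$ with $\scal w{y_i}\ne0$ for $i=1,2$.

Under the twists that define \eqref{eq:bt}, the holonomy of $\delta$ tends to $\tau_t\delta$ or $\delta\tau_t^{-1}$. For small $t$, the attracting plane of this matrix is still $F(x)$. Hence $\dim M(b_t,F(x))\le\dim M(b,F(x))$ by Lemma \ref{lem:persistence}.

Let $w_t$ be the $\nu_t$-eigenvector of $b_t$ with $P_\nu w_t=w$. Neither $\nu$ nor $\bar\nu=\nu^{-1}$ is an eigenvalue of $b$ on $M(b,F(x))$. So Remark \ref{rmk:constant rank} gives $w_t\perp F(x)$, and therefore
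\[
f_t:=(b-\nu_t)w_t=\nu_t\sum_i(e^{-r_it}-1)\scal{w_t}{y_i}x_i\in F(x)\otimes\C .
\]
Applying $P_\nu$ gives $\nu_t=\nu$. Thus $w_t=w+S_\nu f_t$, and $S_\nu f_t\perp F(x)$.

It remains to see that the $f_t$ span $F(x)\otimes\C$. Otherwise $f_t=c(t)f$ for a fixed $f=\sum a_ix_i$, and
\[
c(t)a_i=\nu(e^{-r_it}-1)\big(\scal w{y_i}+c(t)\scal{S_\nu f}{y_i}\big),\qquad i=1,2.
\]
The right-hand sides are non-zero for small $t\ne0$. So $1/c(t)$ is a non-constant affine function both of $1/(e^{-t}-1)$ and of $1/(e^{-rt}-1)$. This is impossible.
\end{proof}

We finish by counting dimensions. Let $\mc L$ and $\mc R$ be the sets of unimodular eigenvalues visible from the left and from the right. Write $F=F(x)\otimes\C$ and $M=M(b,F)$, so that
\[
\dim M=4+\sum_{\lambda\in\mc L}\dim P_\lambda F.
\]
The Hermitian form $\scal{\bullet}{\bar\bullet}$ is non-degenerate on $M$, with two positive directions. So it is definite on $(M\cap F^\perp)/F$, which has dimension $\dim M-4$.

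By the last two claims, each $\nu\in\mc R$ gives a plane $S_\nu F\subset M\cap F^\perp$ that injects in this quotient. These planes are pairwise orthogonal. Indeed, for $w\in S_\nu F$ and $w'\in S_{\nu'}F$ we have $\scal w{\bar w'}=\scal{bw}{b\bar w'}=\nu\bar\nu'\scal w{\bar w'}$. Therefore
\[
2|\mc R|\le\sum_{\lambda\in\mc L}\dim P_\lambda F\le2|\mc L|.
\]
Exchanging the sides gives $|\mc L|\le|\mc R|$. Hence $\dim P_\lambda F=2$ for all $\lambda\in\mc L$.
\end{proof}

\subsection{Going around a handle}
We come to the central step.

\begin{pro}\label{pro:both sides}
An eigenvalue visible from one side of $b$ is visible from both.
\end{pro}

\begin{proof}
Suppose that $\mu$ is visible from the left only, and write $P=P_\mu$ and $S=S_\mu$. The other case follows by replacing $b$ with $b^{-1}$.

\smallskip
\noindent\textbf{Step 1: The curves.}
Present $\Sigma$ as a square with opposite sides identified and $g-1\ge2$ handles attached, with $b$ the vertical side oriented upwards. Fix a lift of the left side on the axis of $b$, and lift all paths from there. Let $a\in\Gamma$ be given by the horizontal midline, run from left to right.

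Attach one handle, with meridian $\eta$, with one foot below the midline and one above. Attach the others inside a disk $D$ in the lower half, and let $\zeta$ be the meridian of one of them. Draw an arc $w$ in the lower half from the left side to $\zeta$. Draw an arc $v$ in the upper half from the center of the square to the upper foot. Finally, draw two arcs $u,u'$ in the lower half from the center to the lower foot, passing on opposite sides of $D$, so that $u$ misses $w$ and $u'$ crosses it once.

The arc $w$ defines a right lasso, of which we fix an end $z$. Preceded by the left half of the midline, $u,u',v$ define right lassos with curve $\eta$. Let $x,x',y$ be the ends reached by turning right on arrival at $\eta$. Using the other half of the midline instead, we see that $a^{-1}x$ and $a^{-1}y$ are \emph{left} ends.

Close up $u\cup v$ through the handle. Twist the resulting curve $k\ge1$ times along $a$, so that it runs to the right as it passes from $u$ to $v$. Then twist it $2m$ times to the right along $\eta$. We obtain non-separating simple curves of the form considered in Lemma \ref{lem:limit}. They miss $\zeta$ and $w$, and they cross $b$ exactly $k$ times, always in the same direction. As $m\to\infty$, their $k$ lifts through the lifted left side converge to the geodesics
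\[
(a^{-j}x,\ a^{k-j}y),\qquad j=1,\dots,k.
\]
The same holds for $u'\cup v$, with $x'$ in place of $x$, except that now one lift crosses the lifted arc $w$. This lift converges to $(x',a^ky)$.

\smallskip
\noindent\textbf{Step 2: Two identities.}
Twist $\rho$ along these curves, with base point at the foot of $w$, and let $m\to\infty$. For the first family, the pair $(b,F(z))$ tends to
\[
b_t=\prod_{j=1}^k\exp\big(tH_{a^{-j}x,a^{k-j}y}\big)\,b,\qquad F_t=F(z).
\]
For the second, $x$ is replaced by $x'$ and $F_t=\exp(\pm tH_{x',a^ky})F(z)$. In both cases Lemma \ref{lem:persistence} and Remark \ref{rmk:constant rank} apply. As $PF(z)=0$, the operator $b_t-\mu$ is invertible on $M(b_t,F_t)\otimes\C$ for small $t$.

Let $f\in F(z)$, and let $f_t\in F_t$ be the corresponding path. We can write $f_t=(b_t-\mu)g_t$ with $g_t$ smooth and $g_0=Sf$. Differentiating at $t=0$ and applying $P$, we get
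\begin{align}
\sum_{j=1}^kPH_{a^{-j}x,\,a^{k-j}y}(bSf)&=0,\label{eq:first}\\
\sum_{j=1}^kPH_{a^{-j}x',\,a^{k-j}y}(bSf)&=\pm PH_{x',a^ky}f.\label{eq:second}
\end{align}

\smallskip
\noindent\textbf{Step 3: Induction.}
We prove for all $k\ge0$ that
\[
PF(a^ly)=0\quad(0\le l\le k),\qquad bSF(z)\perp F(a^ly)\quad(0\le l<k).
\]
For $k=0$ this holds because $y$ is a right end. Assume it for $k-1$. By the formula in Lemma \ref{lem:limit}, the terms with $j\ge2$ in \eqref{eq:first} vanish. What remains is
\[
\sum_ir_i\scal{bSf}{y_i}Px_i=0,
\]
where $(x_i),(y_i)$ are the dual bases of $F(a^{-1}x)$ and $F(a^{k-1}y)$. The $Px_i$ are independent by Proposition \ref{pro:injective}. Hence $bSF(z)\perp F(a^{k-1}y)$.

Now the whole left-hand side of \eqref{eq:second} vanishes. Since $PF(x')=0$, we obtain
\[
\sum_ir_i\scal f{x'_i}Py'_i=0\qquad\text{for all }f\in F(z),
\]
where $(x'_i),(y'_i)$ are the dual bases of $F(x')$ and $F(a^ky)$. The parts of $w$ and $u'$ beyond their crossing form an embedded arc from $\zeta$ to $\eta$. It extends to a simple closed curve crossing each of them once, so $F(z)$ and $F(x')$ pair non-degenerately by Lemma \ref{lem:limit}. Thus $PF(a^ky)=0$, and the induction is complete.

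In conclusion, $P$ kills the span of the vectors $a^l\xi(y)$ with $l\ge0$. This span is finite-dimensional and mapped into itself by $a$, so it contains $a^{-1}\xi(y)$. But $a^{-1}y$ is a left end, a contradiction.
\end{proof}

\subsection{The proof of Theorem \ref{thm:cyclic}}

\begin{proof}
As $b$ is semisimple, $M(b,\xi(x))\otimes\C$ is spanned by the vectors $P_\mu\xi(x)$. By Propositions \ref{pro:parallel} and \ref{pro:both sides}, compatible ends give the same space. By Lemma \ref{lem:lassos}(2), all ends at $b$ give the same space, which we call $M(b)$. If $\delta$ is a lasso at $b$, Lemma \ref{lem:lassos}(3) yields $M(\delta)\subset M(b)$, and equality follows by symmetry.

Let $a_1,b_1,\dots,a_g,b_g$ be standard generators of $\Gamma$. Each is a lasso at every generator with a different index. So all $2g$ generators give the same space $M$, which is therefore $\Gamma$-invariant. It is spanned by limit vectors, and $\Gamma$ acts minimally on $\partial\Gamma$. Hence $M=V_\rho$.
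\end{proof}

\section{Simple length rigidity}\label{sec:rigidity}

With cyclic vectors available, we can build a conjugacy from the asymptotics of lengths under three Dehn twists, in the spirit of \cite{BCL20}. We write $V_i,\xi_i$ for the objects attached to $\rho_i$.

\begin{pro}\label{pro:generic}
The reduced representations of a generic pair are isomorphic.
\end{pro}

\begin{proof}
Let $x,y$ be compatible ends at $b$. The curves $b^n\alpha_m$ of Lemma \ref{lem:lassos}(1) have equal lengths for $\rho_1$ and $\rho_2$. By \eqref{eq:limit}, there is $c>0$ such that
\[
\scal{b^n\xi_2(x)}{\xi_2(y)}=c\,\scal{b^n\xi_1(x)}{\xi_1(y)}\qquad\text{for all }n\in\Z.
\]
By Theorem \ref{thm:cyclic} all four vectors are cyclic. A polynomial in $b$ kills $\xi_i(x)$ exactly when the image is orthogonal to all $b^n\xi_i(y)$, and this condition does not depend on $i$. So there is an isomorphism $A_x:V_1\to V_2$ that commutes with $b$ and sends $\xi_1(x)$ to $\xi_2(x)$.

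Defining $A_y$ likewise, we have $\scal{A_xu}{A_yv}=c\scal uv$. So $A_y$ determines $A_x$ up to a scalar. By Lemma \ref{lem:lassos}(2), the projective class of $A_x$ depends only on $b$ and on the side of $x$.

Let $\delta$ be a lasso at $b$. Let $A$ represent the class of $b$ on the side facing $\delta$, and $A'$ the class of $\delta$ on the side away from $b$. Choose an end $z$ at $\delta$ compatible with $b$. By Lemma \ref{lem:lassos}(3), every $\delta^n\xi_1(z)$ is an eigenvector of $A^{-1}A'$. These vectors converge projectively as $n\to+\infty$, so for large $n$ they lie in one eigenspace. They span $V_1$ by Theorem \ref{thm:cyclic}. Hence $A$ and $A'$ are proportional.

At a standard generator $u$, the generators of other indices are lassos on the same side. Write $A_u^{\rm in}$ for the class of that side and $A_u^{\rm out}$ for the other. We have shown that $A_u^{\rm in}=A_{u'}^{\rm out}$ whenever $u,u'$ have different indices. As $g\ge3$, all these classes coincide. A representative commutes with every generator.
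\end{proof}

\begin{proof}[Proof of Theorem \ref{rigidity}]
By Proposition \ref{pro:generic}, generic pairs satisfy $L_{\rho_1}=L_{\rho_2}$ on all of $\Gamma$. By density and continuity, so does every pair in $\mc I$.

The rest is the usual cross ratio argument (compare \cite{BCLS15}). For $x\ne y$ put $R(x,y)=\scal{\xi_1(x)}{\xi_1(y)}/\scal{\xi_2(x)}{\xi_2(y)}>0$. For $\delta,\eta\in\Gamma$ with distinct axes, the limit of $L(\delta^m\eta^m)-mL(\delta)-mL(\eta)$ gives
\[
R(\delta^-,\eta^+)R(\eta^-,\delta^+)=R(\delta^-,\delta^+)R(\eta^-,\eta^+).
\]
By density this holds for any four distinct points. So $f(x)^2=R(x,y)R(x,z)/R(y,z)$ defines a positive function of $x$ alone, and $R(x,y)=f(x)f(y)$. Hence $\xi_1(x)\mapsto f(x)\xi_2(x)$ extends to an isometry $V_1\to V_2$. It is equivariant, because an isometry of $V_2$ that preserves each ray $\R_{>0}\xi_2(x)$ is the identity.
\end{proof}

\begin{proof}[Proof of Corollary \ref{finite}]
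We argue as in \cite[Theorem 3.2]{Wan26}. Pairs of maximal representations form a semialgebraic set, hence a finite union of Nash manifolds. On each of them, $e^{L_{\rho_1}(\gamma)}-e^{L_{\rho_2}(\gamma)}$ is a Nash function. Rings of Nash functions are Noetherian \cite[Chapter 8]{BCR98}, so finitely many $\gamma\in\mc S$ already cut out $\mc I$.
\end{proof}

\begin{rmk}\label{rmk:genus two}
In genus two the hyperelliptic involution $\iota$ preserves every unoriented simple closed curve. Since $L_\rho(\gamma)=L_\rho(\gamma^{-1})$, the representations $\rho$ and $\rho\circ\iota$ have equal simple lengths. The Hitchin component of $\mathrm{SO}_0(2,3)$ consists of irreducible maximal representations, and it is $\iota$-equivariantly parametrized by holomorphic quadratic and quartic differentials \cite{Hit92}. Quartic differentials form a space of dimension seven, and the $\iota$-invariant ones a subspace of dimension five. So $\rho$ and $\rho\circ\iota$ are in general not conjugate, and Theorem \ref{rigidity} fails for $g=2$ and $n_1=n_2\ge2$.
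\end{rmk}

\section{Isospectral deformations}\label{sec:flex}

Let now $g\ge2$. We construct a circle of representations, prove that they are Anosov, and compute their lengths in annuli and in pairs of pants. Theorem \ref{flexibility} then follows by applying the construction to a finite cover.

Write $\sigma_1\ge\sigma_2\ge\cdots$ for singular values and $|\gamma|$ for word length. By \cite{KLP18} and \cite{BPS19}, a representation is projective Anosov in the sense of \cite{Lab06} and \cite{GW12} if and only if $\sigma_1(\gamma)/\sigma_2(\gamma)$ grows at least exponentially in $|\gamma|$. This property is preserved by tensor products, duals, and complex conjugation, and can be checked on a subgroup of finite index.

\subsection{The construction}
Let $\mc B$ be the fundamental group of $\{(x,p)\in\Sigma\times\Sigma\mid x\ne p\}$, based near the diagonal. Projection to $p$ gives an exact sequence
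\[
1\to\Phi\to\mc B\to\Gamma\to1 .
\]
Here $\Phi=\pi_1(\Sigma-p)$ is free on $a_1,b_1,\dots,a_g,b_g$, and $c=\prod[a_i,b_i]$ is a small loop around $p$. Projection to $x$ gives a second homomorphism $\mc B\to\Gamma$, written $f\mapsto\bar f$.

\begin{lem}\label{lem:heisenberg}
For every $N\ge2$ there is a representation $h:\mc B\to\mathrm U(d)$ with finite image such that $h(c)=\omega\,\mathrm{Id}$, where $\omega=e^{2\pi i/N}$.
\end{lem}

\begin{proof}
The diagonal is the zero set of a transverse section of a complex line bundle on $\Sigma\times\Sigma$. So its complement maps to the associated circle bundle, and $c$ maps to the fiber. As $H^2(\Sigma\times\Sigma;\Z)$ is generated by products of classes of degree one, this bundle is pulled back from a torus. Hence $\mc B$ maps to a finitely generated nilpotent group in which $c$ is central of infinite order. The quotient by $c^N$ is residually finite, so it has a finite quotient in which $c$ has order $N$. Induce the character $c\mapsto\omega$ to this finite group.
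\end{proof}

Let $j:\Gamma\to\mathrm{SL}(2,\R)$ lift the holonomy of $X$, and fix a non-zero homomorphism $\phi:\Gamma\to\Z$. For $\zeta$ in the unit circle, let $f\in\mc B$ act on $E=\C^2\otimes\C^d$ by
\[
\zeta^{\phi(\bar f)}j(\bar f)\otimes h(f).
\]
If $\bar f\ne1$, then $j(\bar f)$ is hyperbolic. So $f-1$ is invertible on $E$, with inverse bounded independently of $N$ and $\zeta$. We set
\[
V_\zeta=H^1(\Phi;E).
\]
The group $\mc B$ acts on cocycles by $(s\cdot u)(f)=s\,u(s^{-1}fs)$, and $\Phi$ acts trivially on cohomology. Thus $V_\zeta$ is a representation of $\Gamma$. We will often use the identity
\begin{equation}\label{eq:conjugate}
u(fcf^{-1})=f\,u(c)+(1-\omega)u(f).
\end{equation}

Every class has a unique representative with $u(a_1)=0$. For it, $u([a_1,b_1])=a_1(1-b_1a_1^{-1}b_1^{-1})u(b_1)$, and this coefficient is invertible. So
\[
u'=\big(u(a_2),u(b_2),\dots,u(a_g),u(b_g)\big)\quad\text{and}\quad u(c)
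\]
are coordinates $V_\zeta\cong E^{2g-2}\oplus E$. In them, the action of $\Gamma$ is analytic in $\zeta$.

\subsection{The Anosov property}

\begin{pro}\label{pro:anosov}
If $N$ is large enough, then $\wedge^dV_\zeta$ is projective Anosov for every $\zeta$.
\end{pro}

\begin{proof}
Put $\varepsilon=|1-\omega|^{1/2}$ and $\|u\|=\|u'\|+\|u(c)\|$. The constants in $O(\bullet)$ below depend on the group elements involved, but not on $N$ or $\zeta$. For each $f\in\Phi$ we have $u(f)=O(\|u\|)$.

Let $\gamma\in\Gamma$. It has a lift $s\in\mc B$ in which $x$ stays fixed, so that $s$ acts unitarily on $E$. It has another lift $t=sf_0$, with $f_0\in\Phi$, in which $x$ and $p$ travel side by side. Then $t$ commutes with $c$ and $\bar t=\gamma$. So $s^{-1}cs=f_0cf_0^{-1}$. Moreover, for $f\in\Phi$, the element $f^{-1}s^{-1}fs$ is a product of conjugates of $c^{\pm1}$ in $\Phi$. By \eqref{eq:conjugate},
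\begin{align*}
(s\cdot u)(f)&=s\,u(f)+O\big(\|u(c)\|+\varepsilon^2\|u\|\big),\\
(s\cdot u)(c)&=t\,u(c)+O\big(\varepsilon^2\|u\|\big).
\end{align*}
To restore the normalization we subtract the coboundary of $(a_1-1)^{-1}(s\cdot u)(a_1)$. This preserves both estimates, as $c-1$ has norm $\varepsilon^2$. Hence, for the Hilbert norm $(\varepsilon^2\|u'\|^2+\|u(c)\|^2)^{1/2}$, the element $\gamma$ acts on $V_\zeta$ as
\begin{equation}\label{eq:block}
U\oplus\big(j(\gamma)\otimes U'\big)+O(\varepsilon),\qquad U,U'\text{ unitary}.
\end{equation}

We conclude with a cone argument that does not depend on the dimension. Let $a=\mathrm{diag}(4,1/4)$, and let $D$ be compact with $j(\Gamma)D=\mathrm{SL}(2,\R)$. For $\gamma\in\Gamma$, write $j(\gamma)=ka^nk'$, with $k,k'$ in a fixed compact set and $n$ at least linear in $|\gamma|$. For $0\le l\le n$, write $ka^l=j(\gamma_l)d_l$ with $d_l\in D$. Then $j(\gamma_{l-1}^{-1}\gamma_l)=d_{l-1}ad_l^{-1}$. So the elements $\gamma_0$, $\gamma_{l-1}^{-1}\gamma_l$, and $\gamma_n^{-1}\gamma$ lie in a finite set independent of $\gamma$.

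Let $d_l$ act on $V_\zeta$ by $\mathrm{Id}\oplus(d_l\otimes\mathrm{Id})$, and put $A_l=d_{l-1}^{-1}\gamma_{l-1}^{-1}\gamma_ld_l$. Up to bounded factors, $\gamma$ acts as $A_1\cdots A_n$. Split $V_\zeta=V^+\oplus V^0$ orthogonally, with $V^+=e_1\otimes\C^d$ in the last summand, and use the maximum of the two norms. By \eqref{eq:block}, for $N$ large each $A_l$ is within $1/2$ of a block diagonal operator that multiplies norms by $4$ on $V^+$ and does not increase them on $V^0$.

So $A_l$ preserves the cone $\|v^+\|\ge\|v^0\|$ and expands it by at least $3$. It expands by at most $2$ every vector whose image is outside the cone. Consequently $A_1\cdots A_n$ expands $V^+$ by at least $3^n$, and the preimage of $V^0$ by at most $2^n$. Thus $\sigma_d(\gamma)/\sigma_{d+1}(\gamma)$ grows exponentially in $|\gamma|$.
\end{proof}

We fix such an $N$, and let $\ell_\zeta$ be the length function of $\wedge^dV_\zeta$.

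\subsection{Lengths in annuli and pairs of pants}
Let $Q\subset\Sigma$ be a connected subsurface with essential boundary and $p$ in its interior. The local system $E$ is acyclic on $\partial Q$. So the Mayer--Vietoris sequence gives a $\pi_1(Q)$-invariant splitting
\begin{equation}\label{eq:MV}
V_\zeta=H^1(Q-p;E)\oplus H^1(\Sigma-Q;E).
\end{equation}
The action on the second summand has finite image. Indeed, when $p$ moves in $Q$ the points $x\in\Sigma-Q$ can stay fixed, so only $h$ contributes.

\begin{pro}\label{pro:simple}
If $\gamma$ is a simple closed curve, then $\ell_\zeta(\gamma)=dL_X(\gamma)/2$.
\end{pro}

\begin{proof}
Let $Q$ be an annulus with core $\gamma$. The group $\pi_1(Q-p)$ is free on a boundary loop $f$ and $c$. Normalizing $u(f)=0$ and evaluating at $c$ identifies $H^1(Q-p;E)$ with $E$. A full rotation of the annulus gives a lift $t\in\mc B$ of $\gamma$ that commutes with $f$ and $c$, with $\bar t=\gamma$. So $\gamma$ acts on this summand as $j(\gamma)$ tensored with a unitary matrix. By \eqref{eq:MV}, its $d$ largest eigenvalues on $V_\zeta$ have modulus $e^{L_X(\gamma)/2}$.
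\end{proof}

\begin{pro}\label{pro:pants}
Let $\gamma_1,\gamma_2,\gamma_1\gamma_2$ be the boundary loops of an essential pair of pants $Q$, with $\gamma_1$ null-homologous in $\Sigma$. There is a polynomial $R$ of degree $d$, with $R(0)\ne0$, such that
\[
\lim_{m\to\infty}\exp\big(\ell_\zeta(\gamma_1^m\gamma_2)-m\ell_\zeta(\gamma_1)\big)=\big|R(\zeta^{\phi(\gamma_2)})\big|\qquad\text{for all }\zeta.
\]
\end{pro}

\begin{proof}
The limit is the modulus of the determinant of the diagonal block of $\gamma_2$ on the leading $d$-dimensional spectral subspace of $\gamma_1$. We compute it in $H^1(Q-p;E)$.

View $Q$ as a disk with two holes and $p$ between them. Then $\pi_1(Q-p)$ is free on loops $f_1,c,f_2$, with $\bar f_i=\gamma_i$, whose product is the outer boundary. This may reverse the orientation of $c$ and replace $\omega$ by $\omega^{-1}$, which does not affect the argument. Let $s_i\in\mc B$ be the lift of $\gamma_i$ in which $p$ goes around the $i$-th hole and $x$ stays fixed. By the Artin action of braids, $s_1$ commutes with $f_1c$ and $f_2$, the element $t_1=s_1f_1c$ commutes with $f_1$ and $c$, and
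\[
s_2^{-1}f_1s_2=f_1,\qquad s_2^{-1}cs_2=(cf_2)c(cf_2)^{-1}.
\]

As in \eqref{eq:MV}, $H^1(Q-p;E)$ is the sum of the cohomologies of $\langle f_1,c\rangle$ and $\langle f_1c,f_2\rangle$, and $\gamma_1$ has finite order on the latter. The projection to the former, identified with $E$, is
\[
\pi(u)=u(c)-(\omega-1)(f_1-1)^{-1}u(f_1),
\]
and there $\gamma_1$ acts as $t_1$. This summand is represented by the cocycles with $u(f_1c)=u(f_2)=0$. For such a cocycle put $v=u(c)$, so that $u(f_1)=-f_1v$. By \eqref{eq:conjugate}, $(s_2\cdot u)(c)=s_2(\omega f_2+1-\omega)v$. Therefore
\[
\pi(u)=(\omega f_1-1)(f_1-1)^{-1}v,\qquad
\pi(s_2\cdot u)=s_2\big(\omega f_2+(\omega-1)(f_1-1)^{-1}\big)v .
\]
So the diagonal block of $\gamma_2$ on this copy of $E$ is
\[
s_2\big(\omega f_2(f_1-1)+\omega-1\big)(\omega f_1-1)^{-1}.
\]

Choose a basis of $\C^2$ with $j(\gamma_1)=\mathrm{diag}(\lambda,\lambda^{-1})$ and $|\lambda|>1$. The upper left entry $\theta$ of $j(\gamma_2)$ is non-zero, since $\gamma_2\gamma_1^+\ne\gamma_1^-$. The leading subspace of $t_1$ is $e_1\otimes\C^d$, and $s_2,f_1$ are block diagonal and independent of $\zeta$. So we can take
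\[
R(T)=\frac{\det\big(T\,\omega\theta\,h(f_2)(\lambda h(f_1)-1)+\omega-1\big)}{\det(\omega\lambda h(f_1)-1)} .
\]
It has degree $d$, and $R(0)\ne0$ because $\omega\ne1$.
\end{proof}

\subsection{The proof of Theorem \ref{flexibility}}

\begin{proof}
Curves with at most $k$ self-intersections fall into finitely many mapping class group orbits. By Scott's theorem \cite{Sco78}, each primitive closed geodesic lifts to a simple closed curve in some finite cover, and its preimages in further covers remain simple. So there is a characteristic subgroup $\Gamma'<\Gamma$, of finite index $\nu$, such that every curve with at most $k$ self-intersections has a power that is a power of a simple curve of the corresponding cover $\Sigma'$.

Apply the construction to $\Sigma'$ with the lifted metric. Let $W_\zeta$ be the tensor induction of $\wedge^dV_\zeta$ to $\Gamma$. Its restriction to $\Gamma'$ is the tensor product of the conjugates of $\wedge^dV_\zeta$ by coset representatives $g_1=1,g_2,\dots,g_\nu$. Let $W'_\zeta\subset W_\zeta\otimes\overline{W_\zeta}$ be the real space of Hermitian tensors, and let $Z_\zeta=\mathrm{End}(W'_\zeta)$, with the invariant form $-\tr(AB)$. By Proposition \ref{pro:anosov}, $Z_\zeta$ is projective Anosov. On $\Gamma'$, its length function is
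\[
L_\zeta(\gamma)=2\sum_{i=1}^\nu\big(\ell_\zeta(g_i^{-1}\gamma g_i)+\ell_\zeta(g_i^{-1}\gamma^{-1}g_i)\big).
\]
By Proposition \ref{pro:simple} and homogeneity, $L_\zeta=2\nu dL_X$ on all curves of $\Sigma$ with at most $k$ self-intersections.

Choose a simple curve $\gamma_2$ on $\Sigma'$ with $\phi(\gamma_2)\ne0$, and a one-holed torus containing it, with boundary $\gamma_1$. Cutting the torus along $\gamma_2$ gives a pair of pants as in Proposition \ref{pro:pants}. That proposition also applies to the inverse loops and to their images under deck transformations. Hence
\[
\lim_{m\to\infty}\exp\big(L_\zeta(\gamma_1^m\gamma_2)-mL_\zeta(\gamma_1)\big)=|\Pi(\zeta)|,
\]
where $\Pi$ is a product of Laurent polynomials. None of the factors is zero, by transversality of the limit maps of $\wedge^dV_\zeta$, and at least one is not a monomial. So $\Pi$ is not a monomial, and therefore its modulus is not constant on the unit circle. As $L_\zeta(\gamma_1)$ is constant, the analytic function $\zeta\mapsto L_\zeta(\gamma_0)$ is non-constant for some $\gamma_0=\gamma_1^m\gamma_2$.

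It remains to make the representations irreducible. Let $w,\psi$ be the limit maps of $W_\zeta$ and of its dual. The limit map of $Z_\zeta$ is $\xi=(w\otimes\bar w)\otimes(\psi\otimes\bar\psi)$, and
\[
\scal{\xi(x)}{\xi(y)}=-|\psi(x)(w(y))|^2\,|\psi(y)(w(x))|^2 .
\]
This is zero for $x=y$ and negative otherwise. Let $\rho_\zeta$ be the action on the span of $\xi(\partial\Gamma)$ modulo the kernel of the form. The limit vectors survive in this quotient, so $L_{\rho_\zeta}=L_\zeta$.

A non-zero invariant subspace contains a vector not orthogonal to some $\xi(\gamma^-)$. It then contains $\xi(\gamma^+)$, and hence all limit vectors. So $\rho_\zeta$ is irreducible. An irreducible representation with continuous, equivariant, transverse limit maps is projective Anosov \cite[Proposition 4.10]{GW12}. If moreover it preserves a form of signature $(p,q+1)$ and distinct limit vectors pair negatively, it is $\hyp^{p,q}$-convex cocompact \cite{DGK18}.

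Finally, choose $\zeta_0$ where the dimension of $\rho_\zeta$ is maximal, and a basis of the quotient at $\zeta_0$ made of attracting eigenvectors. These vectors depend analytically on $\zeta$ near $\zeta_0$, and their Gram matrix stays invertible, so they remain a basis. Orthonormalizing gives an analytic path in a fixed group $\mathrm O(p,q+1)$. We restrict it to an interval on which $L_\zeta(\gamma_0)$ is strictly monotone.
\end{proof}

\end{document}
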